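# Kaplansky density with arbitrary centres, a distance formula, and Riesz factorization for analytic generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a flow on a von Neumann algebra $M$ restrict to a norm-continuous flow on a weak\*-dense C\*-subalgebra $A$. Daws proved a Kaplansky density theorem for the unit balls of the graphs of the two analytic generators. We extend it to all balls centred in $A\oplus A$, and we prove the dual density theorem for $M_*\subseteq A^*$, which he left open. Both follow from an exact formula for the distance to the graph. We also prove a Riesz factorization theorem for these graphs in Haagerup's $L^p$-spaces, which answers his question about vector functionals. For locally compact quantum groups, this removes the coamenability hypothesis from a theorem of Daws and Salmi.

## 1. Introduction

Let $(\alpha_t)$ be a one-parameter isometry group on a Banach space $E$, with norm-continuous or weak\*-continuous orbits. An element $x$ lies in $D(\alpha_{-i})$ if its orbit extends continuously to the strip $-1\le\operatorname{Im}w\le0$, holomorphically inside. Then $\alpha_{-i}x$ is the value at $-i$. Put
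$$\mathcal G(E)=\{(x,\alpha_{-i}x):x\in D(\alpha_{-i})\}.$$
We write pairs as $x=(x_0,x_1)$ and multiply them coordinatewise. The choice of $-i$ loses nothing, since $\alpha_z=\alpha_{\operatorname{Re}z}\beta_{-i}$ for the group $\beta_t=\alpha_{-t\operatorname{Im}z}$.

A *system* $(B,\alpha)$ is either a C\*-algebra with a point-norm continuous automorphism group, or a von Neumann algebra with a weak\*-continuous one. We put $B^\vee=B^*$ in the first case and $B^\vee=B_*$ in the second, with the group $\mu\mapsto\mu\circ\alpha_t$. A *dense inclusion* $A\subseteq M$ is an equivariant inclusion of a C\*-system as a weak\*-dense subalgebra of a W\*-system.

### Previously known results

To my knowledge, the best previous results are the following.

1. For a dense inclusion, the unit ball of $\mathcal G(A)$ is weak\*-dense in that of $\mathcal G(M)$. This is the main theorem of Daws [D, Theorem 5.1].
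2. The dual statement for $\mathcal G(M_*)\subseteq\mathcal G(A^*)$ is left open in [D, §6.2]. It is proved there assuming that certain contractions $M\to A$ exist. For the scaling group of a *coamenable* quantum group it is due to Daws and Salmi [DS, Proposition 14]. Whether coamenability is needed is asked in [D, §7].
3. For an implemented flow on $M\subseteq\mathcal B(H)$, restriction $\mathcal G(\mathcal B(H)_*)\to\mathcal G(M_*)$ is a metric surjection if $M$ is *injective* [D, §§6.1, 7].
4. Let $P^{it}$ be the standard implementation of $\alpha$ on $L^2(M)$. The *linear span* of the functionals $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ with $\xi\in D(P^{-1/2})$ and $\eta\in D(P^{1/2})$ is a *core* for $\alpha^{M_*}_{-i/2}$ [D, §6.3]. Whether the span can be omitted is left open there.

### New results

**Theorem A.** *Let $A\subseteq M$ be any dense inclusion.*

(i) *Let $a\in A\oplus A$, $x\in\mathcal G(M)$ and $\rho_j>\|a_j-x_j\|$ for $j=0,1$. Then $x$ is the $\sigma$-strong\* limit of a net $c^\iota\in\mathcal G(A)$ with $\|a_j-c_j^\iota\|<\rho_j$ for $j=0,1$.*

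(ii) *Every $(\mu,\nu)\in\mathcal G(A^*)$ is the weak\* limit of a net $(\mu^\iota,\nu^\iota)\in\mathcal G(M_*)$ with $\|\mu^\iota\|\le\|\mu\|$ and $\|\nu^\iota\|\le\|\nu\|$.*

Daws's theorem follows from the case $a=0$ of (i). For general $a$, part of the assertion is that the ball meets $\mathcal G(A)$ at all. Part (ii) settles item 2.

For $\rho_0,\rho_1>0$ and $a\in B\oplus B$, put
$$\|a\|_\rho=\max_j\|a_j\|/\rho_j,\qquad d^B_\rho(a)=\inf_{x\in\mathcal G(B)}\|a-x\|_\rho .$$
Given a representation $\sigma$ of $B$ on $H$, define $\tilde\sigma$ and a positive operator $\Lambda$ on $L^2(\mathbb R;H)$ by
$$(\tilde\sigma(b)\zeta)(s)=\sigma(\alpha_{-s}b)\zeta(s),\qquad(\Lambda^{it}\zeta)(s)=\zeta(s-t).$$

**Theorem B.** *Let $(B,\alpha)$ be a system and $\sigma$ a faithful representation, normal in the W\*-case. Then*
$$d^B_\rho(a)=\Big\|(\rho_1+\rho_0\Lambda^2)^{-1/2}\big(\Lambda\tilde\sigma(a_0)-\tilde\sigma(a_1)\Lambda\big)(\rho_0+\rho_1\Lambda^2)^{-1/2}\Big\|,\tag{1.1}$$
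*where the operator is read by multiplying out, so that only bounded functions of $\Lambda$ occur.*

*Moreover, let $B\subseteq C$ be an equivariant inclusion of C\*-systems, or a normal one of W\*-systems, and let $\varepsilon>0$. Every $(\mu,\nu)\in\mathcal G(B^\vee)$ extends to some $(\tilde\mu,\tilde\nu)\in\mathcal G(C^\vee)$ with $\|\tilde\mu\|\le\|\mu\|+\varepsilon$ and $\|\tilde\nu\|\le\|\nu\|+\varepsilon$. For C\*-systems one may take $\varepsilon=0$.*

This removes injectivity from item 3. Both theorems apply to $M_n(B)$, so they hold at every matrix level.

For a W\*-system $(M,\alpha)$, let $L^p$ be Haagerup's space, with $L^\infty=M$. Give $\mathcal G^p=\mathcal G(L^p)$ the norm $\|x\|_p=\max_j\|x_j\|_p$.

**Theorem C.** *Let $1\le p,q,r\le\infty$ with $1/r=1/p+1/q$. Every $x\in\mathcal G^r$ is a single product $x=yz$ with $y\in\mathcal G^p$, $z\in\mathcal G^q$ and $\|y\|_p\|z\|_q\le4^{32}\|x\|_r$. In particular, for every real $s$,*
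$$D(\alpha^{M_*}_{-is})=\{\omega_{\xi,\eta}:\xi\in D(P^{-s}),\ \eta\in D(P^{s})\}.\tag{1.2}$$

So in item 4 neither a span nor a closure is needed. The constant is not optimized, but it cannot be $1$ (Remark 6.3).

### Related work and sources of ideas

Haagerup and Pisier [HP] factorized $B^*$-valued analytic functions on the disc. Riesz factorization is known for finite and for type 1 subdiagonal algebras [BX, ZJ]. Solel [So] proved a distance formula for $H^\infty(\alpha)$ for periodic flows on injective algebras. These results concern one-sided spectral conditions. The algebra $\mathcal G(M)$ corresponds to a strip or annulus, and is in general not subdiagonal [D, §4.2].

Proposition 3.1 is a strip analogue of the quasi-invariance theorems of Forelli [Fo] and Arveson [Ar]. Its proof follows the pattern of Tomita's polar decomposition, and a finite-dimensional relative is the diagonalization argument used in [PS]. Lemma 5.3 combines Rubio de Francia's iteration [R] with Kato's method for comparing small powers of a sectorial operator and of its real part [Kat]. The use of the normal–singular decomposition in Theorem A(i) comes from [D].

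## 2. Preliminaries

Inner products are linear in the first variable. We use the following standard facts from [CZ, Z], all of which can be found in [D, §§2–4]. Topological statements refer to the norm or weak\* topology, as appropriate.

**(G1)** The graph $\mathcal G(E)$ is closed and $\alpha_{-i}$ is injective. Put
$$R_n^wx=\frac n{\sqrt\pi}\int_{\mathbb R}e^{-n^2(t-w)^2}\alpha_t(x)\,dt,\qquad R_n=R_n^0 .$$
Then $R_n^wx$ is entire, $\alpha_zR_n^wx=R_n^{w+z}x$, and $R_nx\to x$. If $x\in\mathcal G(E)$, then $R_n^{w-i}x_0=R_n^wx_1$.

**(G2)** The spaces $\mathcal G(B)$ and $\mathcal G(B^\vee)$ are each other's annihilators for the pairing $\nu(x_0)-\mu(x_1)$ between $x$ and $(\mu,\nu)$. For a dense inclusion, $\mathcal G(A)$ is weak\*-dense in $\mathcal G(M)$.

**(G3)** The graph $\mathcal G(B)$ is an algebra with involution $x^\natural=(x_1^*,x_0^*)$. The entire elements form a dense \*-subalgebra of $B$. On it each $\alpha_z$ is an algebra automorphism, and $\alpha_z(b)^*=\alpha_{\bar z}(b^*)$.

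A *covariant representation* $(\pi,Q)$ consists of a nondegenerate representation $\pi$, normal in the W\*-case, and an injective positive self-adjoint operator $Q$ with $\pi(\alpha_tb)=Q^{it}\pi(b)Q^{-it}$.

**(G4)** If $(\pi,Q)$ is covariant and $x\in\mathcal G(B)$, then $\pi(x_1)Q\subseteq Q\pi(x_0)$.

By (G2) and (G4), any $\xi,\eta\in D(Q)$ define an element $(\mu,\nu)\in\mathcal G(B^\vee)$ by
$$\mu(b)=\langle\pi(b)Q\xi,\eta\rangle,\qquad\nu(b)=\langle\pi(b)\xi,Q\eta\rangle .\tag{2.1}$$

## 3. A representation that is optimal on both edges

**Proposition 3.1.** *Every $(\mu,\nu)\in\mathcal G(B^\vee)$ has the form (2.1) for a covariant representation with $\pi$ cyclic, and with*
$$\|Q\xi\|^2=\|\eta\|^2=\|\mu\|,\qquad\|\xi\|^2=\|Q\eta\|^2=\|\nu\| .$$

*Proof.* Take the polar decomposition $\mu=|\mu|(\,\cdot\,v)$, in $B^{**}$ in the C\*-case. Let $(\pi_0,H_0,\eta_0)$ be the GNS triple of $|\mu|$, and put $\xi_0=\pi_0(v)\eta_0$. Then
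$$\mu=\langle\pi_0(\cdot)\xi_0,\eta_0\rangle,\qquad\|\xi_0\|^2=\|\eta_0\|^2=\|\mu\|.$$
Both vectors are cyclic, since $\pi_0(v^*)\xi_0=\eta_0$. Construct $\pi_1,H_1,\xi_1,\eta_1$ from $\nu$ in the same way.

Let $\mathcal E$ be the algebra of entire elements, with the unit of $B^{**}$ adjoined if $B$ is nonunital. Then $\nu=\mu\circ\alpha_{-i}$ on $\mathcal E$. Only the adjoined unit needs checking. For an approximate identity $(e_\lambda)$, we have $\alpha_t(e_\lambda)\to1$ strictly, uniformly for $t$ in compact sets. Hence $R_1^we_\lambda\to1$ boundedly and strictly for each $w$. Now $\nu(R_1e_\lambda)=\mu(R_1^{-i}e_\lambda)$ gives $\nu(1)=\mu(1)$.

For $b,c\in\mathcal E$ we have $\mu(c^*\alpha_{-i}(b))=\nu(\alpha_{-i}(c)^*b)$. So every $(\zeta_1,\zeta_0)$ in the closure of
$$\{(\pi_1(b)\xi_1,\ \pi_0(\alpha_{-i}b)\xi_0):b\in\mathcal E\}\subseteq H_1\oplus H_0$$
satisfies
$$\langle\zeta_0,\pi_0(c)\eta_0\rangle=\langle\zeta_1,\pi_1(\alpha_{-i}c)\eta_1\rangle\qquad(c\in\mathcal E).\tag{3.1}$$
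As $\eta_0$ and $\eta_1$ are cyclic, $\zeta_0=0$ if and only if $\zeta_1=0$. The closure is therefore the graph of a closed injective operator $T$ from $H_1$ to $H_0$. Its domain and range are dense because $\xi_1$ and $\xi_0$ are cyclic. Taking $b=1$, and $c=1$ in (3.1), gives
$$T\xi_1=\xi_0,\qquad T^*\eta_0=\eta_1 .$$
Write $T=VQ$, with $V$ unitary and $Q=|T|$ injective.

The graph of $T$ is invariant under $\pi_1(b)\oplus\pi_0(\alpha_{-i}b)$. This gives the first of the inclusions
$$\pi_0(\alpha_{-i}b)T\subseteq T\pi_1(b),\qquad\pi_1(\alpha_{-i}b)T^*\subseteq T^*\pi_0(b)\qquad(b\in\mathcal E).\tag{3.2}$$
The second follows by applying the first to $\alpha_{-i}(b)^*$ and taking adjoints. Together they give $\pi_1(\alpha_{-2i}b)Q^2\subseteq Q^2\pi_1(b)$.

Let $b\in\mathcal E$, and let $\zeta,\zeta'$ lie in the range of $1_{[1/n,n]}(Q)$. The function
$$\phi(w)=\langle\pi_1(\alpha_wb)Q^{iw}\zeta,Q^{i\bar w}\zeta'\rangle$$
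is entire and bounded on horizontal strips. By the last inclusion,
$$\phi(w-2i)=\langle Q^2\pi_1(\alpha_wb)Q^{iw}\zeta,Q^{-2}Q^{i\bar w}\zeta'\rangle=\phi(w).$$
By Liouville's theorem $\phi$ is constant. Taking $w$ real and using density shows that $(\pi_1,Q)$ is covariant.

For $\zeta\in D(Q)$, (3.2) and (G4) now give
$$\pi_0(\alpha_{-i}b)VQ\zeta=VQ\pi_1(b)\zeta=V\pi_1(\alpha_{-i}b)Q\zeta .$$
Hence $\pi_0=V\pi_1(\cdot)V^*$. Put $\pi=\pi_1$, $\xi=\xi_1$ and $\eta=V^*\eta_0$. Then $Q\xi=V^*\xi_0$ and $Q\eta=T^*\eta_0=\eta_1$, and all the assertions follow. ∎

## 4. Proofs of Theorems A and B

By (G2) and Hahn–Banach,
$$d^B_\rho(a)=\sup\big\{|\nu(a_0)-\mu(a_1)|:(\mu,\nu)\in\mathcal G(B^\vee),\ \rho_0\|\nu\|+\rho_1\|\mu\|\le1\big\}.\tag{4.1}$$

### Proof of Theorem B

Fix $a$ and $\rho$. For a covariant representation $(\pi,Q)$, let $\Gamma(\pi,Q)$ be the operator in (1.1) with $(\pi,Q)$ in place of $(\tilde\sigma,\Lambda)$. Its norm is the least constant $\gamma$ such that, for all $\xi,\eta\in D(Q)$,
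$$|\langle\pi(a_0)\xi,Q\eta\rangle-\langle\pi(a_1)Q\xi,\eta\rangle|\le\gamma\,\big(\rho_0\|\xi\|^2+\rho_1\|Q\xi\|^2\big)^{1/2}\big(\rho_0\|Q\eta\|^2+\rho_1\|\eta\|^2\big)^{1/2}.\tag{4.2}$$

By (G4), the left side is unchanged if $a$ is replaced by $a-x$ with $x\in\mathcal G(B)$. It is therefore at most
$$\|a-x\|_\rho\big(\rho_0\|\xi\|\|Q\eta\|+\rho_1\|Q\xi\|\|\eta\|\big).$$
Cauchy–Schwarz gives $\|\Gamma(\pi,Q)\|\le d^B_\rho(a)$.

Conversely, represent $(\mu,\nu)\in\mathcal G(B^\vee)$ as in Proposition 3.1. Then (4.2) reads
$$|\nu(a_0)-\mu(a_1)|\le\|\Gamma(\pi,Q)\|\,(\rho_0\|\nu\|+\rho_1\|\mu\|).$$
By (4.1), $d_\rho^B(a)=\sup_{(\pi,Q)}\|\Gamma(\pi,Q)\|$.

We may assume $\sigma$ nondegenerate, since its null part contributes a zero summand to (1.1). Then $(\tilde\sigma,\Lambda)$ is covariant, so (1.1) will follow from
$$\|\Gamma(\pi,Q)\|\le\|\Gamma(\tilde\pi,\Lambda)\|\le\|\Gamma(\tilde\sigma,\Lambda)\|.\tag{4.3}$$

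For the first inequality we use Fell absorption. The unitary $\zeta(s)\mapsto Q^{is}\zeta(s)$, followed by the Fourier transform, carries $(\tilde\pi,\Lambda)$ to $\int^\oplus_{\mathbb R}(\pi,e^uQ)\,du$. The four functions of $Q$ occurring in $\Gamma$ are uniformly continuous functions of $\log Q$. So $u\mapsto\Gamma(\pi,e^uQ)$ is norm-continuous, and
$$\|\Gamma(\tilde\pi,\Lambda)\|=\sup_u\|\Gamma(\pi,e^uQ)\|\ge\|\Gamma(\pi,Q)\|.$$

For the second inequality, note that both operators are images of one element. In the C\*-case it is a multiplier of the reduced crossed product $B\rtimes\mathbb R$, and in the W\*-case it belongs to the von Neumann crossed product. The representation induced from $\pi$ is contractive on these algebras, and the one induced from the faithful $\sigma$ is isometric. This proves (4.3), and hence (1.1).

Now let $B\subseteq C$ be as in the theorem, or let it be a dense inclusion. Apply (1.1) to a faithful representation of $C$, normal in the W\*-case, and to its restriction to $B$. This gives
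$$d^B_\rho(a)=d^C_\rho(a)\qquad(a\in B\oplus B).\tag{4.4}$$
Take $\rho=(1,1)$. Then $(B\oplus B)/\mathcal G(B)\to(C\oplus C)/\mathcal G(C)$ is an isometry.

For C\*-systems, Hahn–Banach gives an extension with $\|\tilde\mu\|+\|\tilde\nu\|=\|\mu\|+\|\nu\|$. For W\*-systems, the isometry is the adjoint of the restriction map $\mathcal G(C_*)\to\mathcal G(B_*)$ with the sum norms. That map is thus a metric surjection, so there is an extension with $\|\tilde\mu\|+\|\tilde\nu\|\le\|\mu\|+\|\nu\|+\varepsilon$. In both cases $\|\tilde\mu\|\ge\|\mu\|$ and $\|\tilde\nu\|\ge\|\nu\|$, so the two separate bounds follow. ∎

### Proof of Theorem A(ii)

The dual of $(A\oplus_\infty A)/\mathcal G(A)$ is $\mathcal G(A^*)$ with the norm $\|\mu\|+\|\nu\|$. By (4.1) and (4.4), the unit ball of $\mathcal G(M_*)$ is norming for this quotient. By the bipolar theorem, any $(\mu,\nu)\in\mathcal G(A^*)$ is the weak\* limit of a net in $\mathcal G(M_*)$ with
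$$\|\mu^\iota\|+\|\nu^\iota\|\le\|\mu\|+\|\nu\|.$$
Weak\* lower semicontinuity of the norm forces $\|\mu^\iota\|\to\|\mu\|$ and $\|\nu^\iota\|\to\|\nu\|$.

We may assume $(\mu,\nu)\ne0$, and then both functionals are nonzero. Multiply the net by the scalars $\min(1,\|\mu\|/\|\mu^\iota\|,\|\nu\|/\|\nu^\iota\|)$, which tend to $1$. ∎

### Proof of Theorem A(i)

Let $p\in A^{**}$ be the central projection with $M_*=pA^*$. It is fixed by each $\alpha_t^{**}$, because $M_*$ is invariant. It splits each functional $\Psi$ on $A\oplus A$ into normal and singular parts $\Psi_n+\Psi_s$. For the norm dual to $\|\cdot\|_\rho$ we have $\|\Psi\|=\|\Psi_n\|+\|\Psi_s\|$.

If a functional annihilates $\mathcal G(A)$, then so do both of its parts. This is shown in [D, §§5–6], and it also follows from Proposition 3.1: the projection $\pi(p)$ commutes with $Q^{it}$, so we may replace $\xi$ by $\pi(p)\xi$ in (2.1).

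Let $U=\{b\in A\oplus A:\|b-a\|_\rho<1\}$ and $\mathcal K=U\cap\mathcal G(A)$. By (4.4), $d^A_\rho(a)=d^M_\rho(a)<1$, so there is some $k\in\mathcal K$.

Let $\Phi\in M_*\oplus M_*$, and put $m=\sup_{\mathcal K}\operatorname{Re}\Phi$. If $\ell$ is the Minkowski functional of $U-k$, then
$$\operatorname{Re}\Phi\le(m-\operatorname{Re}\Phi(k))\,\ell\quad\text{on }\mathcal G(A).$$
By Hahn–Banach there is $\Psi\in(A\oplus A)^*$ that agrees with $\Phi$ on $\mathcal G(A)$ and satisfies $\operatorname{Re}\Psi\le m$ on $U$. The latter means $\operatorname{Re}\Psi(a)+\|\Psi\|\le m$.

Since $\Psi-\Phi$ annihilates $\mathcal G(A)$, so do $\Psi_s$ and $\Psi_n-\Phi$. The second of these is normal, so it annihilates $\mathcal G(M)$ by (G2). Therefore
$$\operatorname{Re}\Phi(x)=\operatorname{Re}\big(\Psi_n(x)+\Psi_s(k)\big)=\operatorname{Re}\big(\Psi(a)+\Psi_n(x-a)+\Psi_s(k-a)\big)\le\operatorname{Re}\Psi(a)+\|\Psi\|\le m .$$
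So $x$ lies in the weak\* closure of the convex set $\mathcal K$, which equals its $\sigma$-strong\* closure. ∎

## 5. Proof of Theorem C

We first split off a factor in $\mathcal G^q$ for large $q$. Iterating this proves the theorem for $r>1$. Proposition 3.1 then reduces $r=1$ to $r=2$.

### 5.1. Haagerup's spaces

We recall standard facts [Te, FK, HS]. Let $N$ be the continuous core of $M$, with trace $\tau$ and dual action $\theta$, so that $N^\theta=M$. The space $L^p$ consists of the $\tau$-measurable operators $x$ with $\theta_s(x)=e^{-s/p}x$. All sums and products below are taken in the \*-algebra of $\tau$-measurable operators. Hölder's inequality holds, and Haagerup's functional $\operatorname{tr}$ on $L^1$ implements the usual dualities.

The flow $\alpha$ has a unique extension to a weak\*-continuous flow on $N$ that commutes with $\theta$ and preserves $\tau$. This extension acts isometrically on $L^p$, with norm-continuous orbits if $p<\infty$, and it preserves $\operatorname{tr}$. On $L^2$ it is the standard implementation $P^{it}$.

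If $0\le a\le b$ are measurable, then $a^s\le b^s$ for $0<s\le1$. Also $a^{1/2}=mb^{1/2}$ for a unique contraction $m\in N$ vanishing on $\ker b$. If $a$ and $b$ lie in the same $L^p$, uniqueness gives $m\in M$.

Reflecting analytic extensions shows that $\natural$ is an isometry of $\mathcal G^p$. Moreover
$$\mathcal G^p\mathcal G^q\subseteq\mathcal G^r\qquad(1/r=1/p+1/q\le1).\tag{5.1}$$
For finite $p,q$, multiply the analytic extensions. If exactly one exponent is infinite, first apply $R_n$ to that factor and then pass to the weak limit. The remaining case is (G3).

### 5.2. A common ambient space

Put $X=L^1(N,\tau)+N$ and $Y=L^1(N,\tau)\cap N$, in separating duality through $\tau(xb)=\tau(bx)$. The singular value function of $x\in L^p$ is $t^{-1/p}\|x\|_p$ [FK]. So $L^p$ embeds continuously in $X$ for $1<p\le\infty$. Define
$$\mathcal I=\mathcal G(N)\cap(Y\oplus Y),\qquad\mathcal X=\{x\in X\oplus X:\tau(x_0b_0)=\tau(x_1b_1)\text{ for all }b\in\mathcal I\}.$$
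Then $\mathcal X$ is $\sigma(X,Y)$-closed. Since $\mathcal I$ is an ideal of $\mathcal G(N)$, we have $\mathcal X\,\mathcal G(N)\subseteq\mathcal X$.

**Lemma 5.1.** *If $E=N$, or $E=L^p$ with $1<p\le\infty$, then $\mathcal X\cap(E\oplus E)=\mathcal G(E)$.*

*Proof.* For $b\in Y$, the integral $R_n^wb$ converges both in $L^1(N,\tau)$ and weak\* in $N$, so it lies in $Y$. Invariance of $\tau$ gives $\tau(R_n^w(c)\,b)=\tau(c\,R_n^{-w}b)$ for $c\in E$.

Let $x\in\mathcal X\cap(E\oplus E)$. Testing against $(R_n^ib,R_nb)\in\mathcal I$ for all $b\in Y$ gives $R_n^{-i}x_0=R_nx_1$. Thus $(R_nx_0,R_nx_1)\in\mathcal G(E)$, and in the limit $x\in\mathcal G(E)$.

Conversely, for $x\in\mathcal G(E)$ and $b\in\mathcal I$, (G1) gives
$$\tau(R_n(x_0)b_0)=\tau(x_0R_n^ib_1)=\tau(R_n^{-i}(x_0)b_1)=\tau(R_n(x_1)b_1).$$
Let $n\to\infty$. ∎

Call a measurable operator $F$ *accretive* if $F+F^*\ge0$. For $\lambda>0$, both $(\lambda+F)^*(\lambda+F)$ and $(\lambda+F)(\lambda+F)^*$ then dominate $\lambda^2$. So $C_\lambda=\lambda(\lambda+F)^{-1}$ is a contraction in $N$.

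The fixed space of $C_\lambda$ is $\ker F$. A contraction and its adjoint have the same fixed space, so $\ker F=\ker F^*$. Since $C_\lambda F=\lambda(1-C_\lambda)$, it follows that
$$F(\lambda+F)^{-1}=1-C_\lambda\longrightarrow\text{the projection onto }(\ker F)^\perp\tag{5.2}$$
strongly as $\lambda\downarrow0$.

**Lemma 5.2.** *Let $1<q<\infty$, and let $F\in\mathcal G^q$ have accretive coordinates. Then $(\lambda+F)^{-1}\in\mathcal G(N)$ for all $\lambda>0$.*

*Proof.* Let $F(w)=\alpha_w(F_0)$ on the strip. For $h\in L^{q'}_+$, the bounded harmonic function $\operatorname{Re}\operatorname{tr}(F(w)h)$ is nonnegative on both edges, and hence everywhere. So each $F(w)$ is accretive.

Thus $Z(w)=(\lambda+F(w))^{-1}$ is a bounded $N$-valued function with $Z(t)=\alpha_t(Z(0))$ for real $t$. For $b\in Y$,
$$\tau\big(b(Z(w')-Z(w))\big)=-\tau\big(bZ(w)(F(w')-F(w))Z(w')\big).$$
As an $X$-valued function, $F(\cdot)$ is norm-continuous, and it is holomorphic inside the strip. Since $Y$ is dense in $N_*$, the identity shows that $Z$ is weak\*-continuous. Dividing by $w'-w$ then shows that $Z$ is holomorphic inside. ∎

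### 5.3. Splitting off one factor

**Lemma 5.3.** *Let $1<r<\infty$ and $1/r=1/p+1/q$, with $r<p\le\infty$ and $32\le q<\infty$. Let $e\in M$ be an $\alpha$-invariant projection. Suppose $x\in\mathcal G^r$, $x=xe$ and $\|x\|_r\le1$. Then $x=yg$ with $y=ye\in\mathcal G^p$, $g=ege\in\mathcal G^q$, $\|y\|_p\le2$ and $\|g\|_q\le2$.*

*Proof.* Put $\beta=2/q\le1/16$.

*Step 1: a sectorial majorant in $\mathcal G^2$.* On $L^2$, consider the contraction
$$\mathcal H=-i(1-P)(1+P)^{-1}.$$
The adjoint operation $J$ commutes with $P^{it}$, so $JPJ=P^{-1}$ and $J\mathcal HJ=\mathcal H$. Thus $\mathcal H$ preserves self-adjointness. Define elements of $L^2_+$ by
$$h_0=|x_0|^{r/2}+|x_1|^{r/2},\qquad h_{n+1}=\tfrac12|\mathcal Hh_n|,\qquad f=\sum_{n\ge0}h_n .$$
Then
$$\|f\|_2\le4,\qquad f\ge|x_j|^{r/2},\qquad\pm\mathcal Hf\le\sum_n|\mathcal Hh_n|\le2f .$$
The subspace $eL^2e$ reduces $P$, so the support $e_f\in M$ of $f$ satisfies $e_f\le e$. Put
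$$F=(f+i\mathcal Hf,\ f-i\mathcal Hf)=\big(2(1+P)^{-1}f,\ 2P(1+P)^{-1}f\big)\in\mathcal G^2 .$$
Both coordinates are accretive. Since $-2f\le\mathcal Hf\le2f$, we can write
$$F_j=f+f^{1/2}K_jf^{1/2},\qquad K_j=-K_j^*\in M,\quad\|K_j\|\le2 .$$

*Step 2: a resolvent identity.* For $\lambda>0$, let $S_\lambda=f^{1/2}(\lambda+f)^{-1/2}$. Then
$$\lambda+F_j=(\lambda+f)^{1/2}(1+S_\lambda K_jS_\lambda)(\lambda+f)^{1/2}.$$
The middle factor has a contractive inverse, because $S_\lambda K_jS_\lambda$ is skew-adjoint. This inverse equals $1-S_\lambda b_j(\lambda)S_\lambda$, where
$$b_j(\lambda)=K_j-K_jS_\lambda(1+S_\lambda K_jS_\lambda)^{-1}S_\lambda K_j,\qquad\|b_j(\lambda)\|\le6 .$$
Hence
$$F_j(\lambda+F_j)^{-1}=\frac f{\lambda+f}+\lambda\,\frac{f^{1/2}}{\lambda+f}\,b_j(\lambda)\,\frac{f^{1/2}}{\lambda+f}.\tag{5.3}$$

*Step 3: a small power of $F$.* Let $\kappa=\sin(\pi\beta)/\pi\le\beta$, and put
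$$g^{(n)}=\kappa\int_{1/n}^n\lambda^{\beta-1}F(\lambda+F)^{-1}\,d\lambda .$$
The integrand is norm-continuous, so $g^{(n)}\in\mathcal G(N)$ by Lemma 5.2. Its coordinates are accretive, since each $F_j(\lambda+F_j)^{-1}$ is $1$ minus a contraction.

Recall that $\kappa\int_0^\infty\lambda^{\beta-1}t(\lambda+t)^{-1}d\lambda=t^\beta$. So (5.3) gives
$$g_j^{(n)}=(\psi_n(f)+k_j^{(n)})f^\beta,\qquad k_j^{(n)}=\kappa\int_{1/n}^nI_j(\lambda)\,d\lambda,$$
where $0\le\psi_n\uparrow1$ are scalar functions and
$$I_j(\lambda)=\frac{f^{1/2}}{\lambda+f}\,b_j(\lambda)\,\frac{\lambda^\beta f^{1/2-\beta}}{\lambda+f}.$$
For $t>0$,
$$\int_0^\infty\frac{t\,d\lambda}{(\lambda+t)^2}=1,\qquad\int_0^\infty\frac{\lambda^{2\beta}t^{1-2\beta}}{(\lambda+t)^2}\,d\lambda=\frac{2\pi\beta}{\sin2\pi\beta}\le\frac\pi2 .$$
By the spectral theorem and Cauchy–Schwarz, for all vectors $\zeta,\zeta'$,
$$\int_0^\infty|\langle I_j(\lambda)\zeta,\zeta'\rangle|\,d\lambda\le6\sqrt{\pi/2}\,\|\zeta\|\|\zeta'\|\le8\|\zeta\|\|\zeta'\| .$$
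Therefore $k_j^{(n)}$ converges boundedly and weak\* to some $k_j=e_fk_je_f\in N$ with $\|k_j\|\le8\beta\le\frac12$.

With $c=e^{-s/2}$ we have $\theta_s(f)=cf$, and hence $\theta_s(I_j(\lambda))=c^{-1}I_j(\lambda/c)$. So $k_j$ is $\theta$-invariant, that is, $k_j\in M$. Put
$$g_j=(1+k_j)f^\beta\in L^q .$$
For $b\in Y$ we have $f^\beta b\in L^1(N,\tau)$, so $g_j^{(n)}\to g_j$ in $\sigma(X,Y)$. Thus $g_j$ is accretive, and $g\in\mathcal G^q$ by Lemma 5.1. Also $g=ege$, $\ker g_j=\ker f$, and $\|g\|_q\le\frac32\cdot4^\beta\le2$.

*Step 4: division.* From $|x_j|^{r/2}\le f$ we get $|x_j|^{2r/q}\le f^{2\beta}$. So $|x_j|^{r/q}=m_jf^\beta$ for a contraction $m_j=m_je_f\in M$. Write $x_j=v_j|x_j|$, and put
$$y_j=v_j|x_j|^{r/p}m_j(1+k_j)^{-1}\in L^p,$$
where $|x_j|^{r/p}=1$ if $p=\infty$. Then $x=yg$, $y=ye_f=ye$ and $\|y\|_p\le2$.

It remains to show that $y\in\mathcal G^p$. By Lemma 5.1, and Lemma 5.2 applied to $g$,
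$$y\,g(\lambda+g)^{-1}=x(\lambda+g)^{-1}\in\mathcal X\,\mathcal G(N)\subseteq\mathcal X .$$
By (5.2), the left side tends to $ye_f=y$ in $\sigma(X,Y)$ as $\lambda\downarrow0$. So $y\in\mathcal X$, and $y\in\mathcal G^p$ by Lemma 5.1. ∎

### 5.4. The case $r>1$

We prove a slightly stronger statement:

$(*)$ *If $r>1$ and $x=xe\in\mathcal G^r$ for an invariant projection $e$, then the factorization of Theorem C exists with $y=ye$ and $z=eze$.*

If $q=\infty$, take $y=x$ and $z=(e,e)$. Otherwise, normalize and apply Lemma 5.3 thirty-two times, each time to the remaining left factor and with exponent $32q$. This gives $x=y\,g_{(32)}\cdots g_{(1)}$ with $y\in\mathcal G^p$ and $g_{(k)}\in\mathcal G^{32q}$. By (5.1), $z=g_{(32)}\cdots g_{(1)}$ lies in $\mathcal G^q$. Hölder's inequality gives $\|y\|_p\|z\|_q\le4^{32}\|x\|_r$.

### 5.5. The case $r=1$

Applying $\natural$ if necessary, we may assume $q\ge2$. For $x\in L^1\oplus L^1$ put
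$$\nu=\operatorname{tr}(x_0\,\cdot\,),\qquad\mu=\operatorname{tr}(x_1\,\cdot\,).\tag{5.4}$$
Since $\operatorname{tr}(\alpha_t(h)b)=\operatorname{tr}(h\,\alpha_{-t}(b))$, we have $x\in\mathcal G^1$ if and only if $(\mu,\nu)\in\mathcal G(M_*)$.

Let $x\in\mathcal G^1$, and take $\pi,Q,\xi,\eta$ from Proposition 3.1. As $\pi$ is normal and cyclic, we may take it to be left multiplication on $L^2e$ for some projection $e\in M$, not necessarily invariant. Then (2.1) says
$$x=\big(\xi(Q\eta)^*,\ (Q\xi)\eta^*\big).\tag{5.5}$$

The operator $\zeta\mapsto Q^{it}(\alpha_{-t}(\zeta)e)$ on $L^2$ is a partial isometry from $L^2\alpha_t(e)$ onto $L^2e$. It commutes with the left action of $M$, so it is right multiplication by $w_t^*$ for some $w_t\in M$. We obtain a $\sigma$-strong\* continuous family with
$$w_t^*w_t=\alpha_t(e),\qquad w_tw_t^*=e,\qquad Q^{it}\zeta=\alpha_t(\zeta)w_t^*\quad(\zeta\in L^2e).$$
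The group law for $Q^{it}$ gives $w_0=e$ and $w_{s+t}=w_s\alpha_s(w_t)$.

We now use Connes's $2\times2$ matrix trick. Let $\hat e=\operatorname{diag}(1,e)$ and $\hat M=\hat eM_2(M)\hat e$. The core of $\hat M$ is $\hat eM_2(N)\hat e$, and $L^p(\hat M)=\hat eM_2(L^p)\hat e$. The formula
$$\hat\alpha_t=\operatorname{Ad}\big(\operatorname{diag}(1,w_t)\big)\circ(\mathrm{id}\otimes\alpha_t)$$
defines a flow on this core that commutes with the dual action and preserves the trace. So $(*)$ applies to $(\hat M,\hat\alpha)$.

The projection $e_{11}=\operatorname{diag}(1,0)$ is invariant, and $\hat\alpha=\alpha$ on the $(1,1)$ corner. On the $(1,2)$ corner $L^2e$ of $L^2(\hat M)$ we have $\hat\alpha_t=Q^{it}$. Placed in that corner, $\Xi=(\xi,Q\xi)$ and $\Theta=(\eta,Q\eta)$ are therefore elements of $\mathcal G^2(\hat M)$, each of norm $\|x\|_1^{1/2}$. By (5.5), $x=\Xi\Theta^\natural$.

Let $1/m=1/2-1/q$. Applying $(*)$ to $\Theta^\natural=\Theta^\natural e_{11}$ gives $\Theta^\natural=vz$, where
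$$v=ve_{11}\in\mathcal G^m(\hat M),\qquad z=e_{11}ze_{11}\in\mathcal G^q(\hat M),\qquad\|v\|_m\|z\|_q\le4^{32}\|x\|_1^{1/2}.$$
Put $y=\Xi v$. Since $1/2+1/m=1/p$, (5.1) gives $y\in\mathcal G^p(\hat M)$. Both $y$ and $z$ lie in the $(1,1)$ corner, so $y\in\mathcal G^p$ and $z\in\mathcal G^q$. Finally, $x=yz$ and $\|y\|_p\|z\|_q\le4^{32}\|x\|_1$.

### 5.6. Proof of (1.2)

By rescaling the flow we may take $s=1$. The inclusion $\supseteq$ follows from (2.1).

Conversely, let $(\mu,\nu)\in\mathcal G(M_*)$. Define $x\in\mathcal G^1$ by (5.4), and factor it as $x=yz$ with $y,z\in\mathcal G^2$. Then
$$\mu(b)=\operatorname{tr}(y_1z_1b)=\langle by_1,z_1^*\rangle .$$
Here $y_1=Py_0\in D(P^{-1})$, and $z_1^*\in D(P)$ because $z^\natural\in\mathcal G^2$. This completes the proof of Theorem C. ∎

## 6. Quantum groups, and two limitations

Let $\mathbb G$ be a locally compact quantum group with scaling group $(\tau_t)$, unitary antipode $R$ and antipode $S=R\tau_{-i/2}$. The usual implementation $P^{it}$ of $\tau_t$ on $L^2(\mathbb G)$ is the standard one [D, §7].

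Write $\mu^*(a)=\overline{\mu(a^*)}$. The space $M_\sharp(\mathbb G)$ consists of those $\mu\in C_0(\mathbb G)^*$ for which $\mu^*\circ S$ extends to some $\mu^\sharp\in C_0(\mathbb G)^*$. The space $L^1_\sharp(\mathbb G)$ is defined in the same way using normal functionals on $L^\infty(\mathbb G)$.

**Corollary 6.1.** *For every locally compact quantum group $\mathbb G$, the following hold.*

(a) *For each $\mu\in M_\sharp(\mathbb G)$ there is a net $\omega_\iota\in L^1_\sharp(\mathbb G)$ with $\omega_\iota\to\mu$ and $\omega_\iota^\sharp\to\mu^\sharp$ weak\*, and with $\|\omega_\iota\|\le\|\mu\|$ and $\|\omega_\iota^\sharp\|\le\|\mu^\sharp\|$.*

(b) *For each $z$, restriction $\mathcal B(L^2(\mathbb G))_*\to L^1(\mathbb G)$ induces a metric surjection between the graphs of $\tau_z$, for either the maximum or the sum norm.*

(c) $L^1_\sharp(\mathbb G)=\{\omega_{\xi,\eta}:\xi\in D(P^{1/2}),\ \eta\in D(P^{-1/2})\}$.

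*Proof.* Take $\alpha_t=\tau_{t/2}$ on $C_0(\mathbb G)\subseteq L^\infty(\mathbb G)$. Since $R$ commutes with $\tau_t$, (G2) shows that $\mu\mapsto(\mu^*,\mu^\sharp\circ R)$ maps $M_\sharp(\mathbb G)$ onto $\mathcal G(C_0(\mathbb G)^*)$ and $L^1_\sharp(\mathbb G)$ onto $\mathcal G(L^1(\mathbb G))$. So (a) is Theorem A(ii). Part (c) follows from (1.2) and $\omega_{\xi,\eta}^*=\omega_{\eta,\xi}$. Part (b) is Theorem B for $L^\infty(\mathbb G)\subseteq\mathcal B(L^2(\mathbb G))$, with a rescaling of the flow $\operatorname{Ad}P^{it}$. ∎

Part (c) shows that [DS, Lemma 3] is true as originally stated, without the linear span added in [D].

**Remark 6.2.** Theorem A(i) imposes norm constraints on two horizontal lines. Its analogue for five lines is false, even for the trivial flow.

Let $A=C_r^*(\mathbb F_2)$ act irreducibly on $H$. This algebra lacks the weak expectation property. By Kavruk's theorem [Kav], there are then $n$ and self-adjoint $a_1,a_2,c_1,c_2,c_3\in M_n(A)$ such that the strict inequalities $a_i<b<c_j$ have a solution in $M_n(\mathcal B(H))$ but none in $M_n(A)$.

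For large $t$, the five open balls of radius $t$ centred at $a_i+t$ and $c_j-t$ meet in $M_n(\mathcal B(H))$. They do not meet in the dense subalgebra $M_n(A)$, since the real part of a common point would be a solution.

**Remark 6.3.** The best constant in Theorem C exceeds $1$, already for $M=M_2$ and $p=q=2$.

Let $\alpha_t=\operatorname{Ad}D^{it}$ with $D=\operatorname{diag}(1,2)$. Choose a unit vector $v$ with $1<\|Dv\|<2$, and put $w=Dv/\|Dv\|$. Then $x=(vw^*,wv^*)\in\mathcal G^1$ has norm $1$.

Suppose $x=yz$ with $\|y\|_2,\|z\|_2\le1$. Equality in Cauchy–Schwarz forces $y_0=vk^*$ and $z_0=kw^*$ for a unit vector $k$. The bounds on $y_1$ and $z_1$ then give
$$\|Dk\|\le\|Dv\|\le\|D^{-1}k\|^{-1}.$$
But $\|Dk\|\|D^{-1}k\|\ge1$, with equality only for eigenvectors. So $\|Dv\|$ is an eigenvalue of $D$, a contradiction. By compactness, constants sufficiently close to $1$ also fail.

## References

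[Ar] W. Arveson, *On groups of automorphisms of operator algebras*, J. Funct. Anal. 15 (1974), 217–243.

[BX] T. N. Bekjan and Q. Xu, *Riesz and Szegő type factorizations for noncommutative Hardy spaces*, J. Operator Theory 62 (2009), 215–231.

[CZ] I. Ciorănescu and L. Zsidó, *Analytic generators for one-parameter groups*, Tôhoku Math. J. 28 (1976), 327–362.

[D] M. Daws, *One-parameter isometry groups and inclusions between operator algebras*, New York J. Math. 27 (2021), 164–204; arXiv:1907.03661.

[DS] M. Daws and P. Salmi, *Completely positive definite functions and Bochner's theorem for locally compact quantum groups*, J. Funct. Anal. 264 (2013), 1525–1546.

[FK] T. Fack and H. Kosaki, *Generalized s-numbers of τ-measurable operators*, Pacific J. Math. 123 (1986), 269–300.

[Fo] F. Forelli, *Analytic and quasi-invariant measures*, Acta Math. 118 (1967), 33–59.

[HP] U. Haagerup and G. Pisier, *Factorization of analytic functions with values in non-commutative $L_1$-spaces and applications*, Canad. J. Math. 41 (1989), 882–906.

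[HS] U. Haagerup and E. Størmer, *Equivalence of normal states on von Neumann algebras and the flow of weights*, Adv. Math. 83 (1990), 180–262.

[Kat] T. Kato, *Fractional powers of dissipative operators*, J. Math. Soc. Japan 13 (1961), 246–274.

[Kav] A. S. Kavruk, *The weak expectation property and Riesz interpolation*, arXiv:1201.5414.

[PS] G. Pisier and D. Shlyakhtenko, *Grothendieck's theorem for operator spaces*, Invent. Math. 150 (2002), 185–217.

[R] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984), 533–547.

[So] B. Solel, *Analytic operator algebras (factorization and an expectation)*, Trans. Amer. Math. Soc. 287 (1985), 799–817.

[Te] M. Terp, *$L^p$ spaces associated with von Neumann algebras*, notes, Copenhagen University, 1981.

[Z] L. Zsidó, *Spectral and ergodic properties of the analytic generators*, J. Approx. Theory 20 (1977), 77–138.

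[ZJ] R. Zhang and G. Ji, *Noncommutative $H^p$ spaces associated with type 1 subdiagonal algebras*, arXiv:2101.03764.
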